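# Doubly decorated box and ladder contributions to Bhabha scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum, for $s\gg|t|\gg m^2\gg\lambda^2$, the photonic diagrams in which any number of photons is exchanged and up to two further photons decorate one fermion line. With one decorating photon the sum is the eikonal amplitude times the Dirac form factor. With two there is an additional term. We show that it is the eikonal amplitude times a function of the Coulomb parameter alone, and give this function to all orders as an absolutely convergent integral. Its slope at the origin, which fixes the three-loop doubly decorated boxes, and its strong-field limit are obtained in closed form.

## 1. Introduction

Fäldt and Osland [1] studied the eight two-loop box diagrams with one photon decorating a fermion line, for $s\gg|t|\gg m^2\gg\lambda^2$, where $\lambda$ is the photon mass. Their preprint gives the sum as the one-loop boxes times $(\alpha/4\pi)[\log(\lambda^2/m^2)+\log(\lambda^2/|t|)+7]$. The eikonal calculations [2] give instead the one-loop Dirac form factor. Kuraev, Lipatov and Shishkina [3] confirmed the latter result, and so does Theorem 1 below. This factorization underlies the generalized eikonal formula used for luminosity measurements [4].

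The factorization is known to fail with two decorating photons [3,5]. This was shown at $t=0$, from the impact factor at small photon momenta, and the size of the effect for $|t|\gg m^2$ was not determined. At general angles, the two-loop amplitude is now known with full mass dependence [6], and the three-loop amplitude for massless fermions [7].

Here we determine the non-factorizing term for every number $n$ of exchanged photons, that is, at $n+1$ loops. Closed fermion loops are excluded throughout. We give the lower line the charge $Z$ and put $\nu=Z\alpha$, so that powers of $\nu$ count exchanged photons. Bhabha scattering has $Z=1$. The undecorated ladders and crossed ladders add up to

$$
{\cal M}_{\rm eik}={\cal M}_{\rm Born}\left(\frac{|t|}{\lambda^2}\right)^{i\nu}e^{-2i\gamma_E\nu}\,\frac{\Gamma(1-i\nu)}{\Gamma(1+i\nu)} .
$$

With up to two decorating photons on the upper line, we find for the helicity-conserving amplitude

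$$
{\cal M}={\cal M}_{\rm eik}\left[F_1(t)+\frac{\alpha^2}{8\pi^2}\,h(\nu)\right],\tag{1.1}
$$

where $F_1$ is the photonic Dirac form factor through order $\alpha^2$. Terms that vanish in the stated limit are dropped. The function $h$ is given by eq. (3.6). It is bounded and independent of $s$, $t$, $m$ and $\lambda$. It satisfies $h(\nu)=iC\nu+O(\nu^2)$, with

$$
C=32\zeta_2\zeta_3-24\zeta_5+\tfrac{81}{2}\zeta_4+5\zeta_3-51\zeta_2-3\simeq1.340,\tag{1.2}
$$

and

$$
\lim_{\nu\to\pm\infty}h(\nu)=14\zeta_2+12\zeta_3-39\zeta_4-7\simeq-11.757 .\tag{1.3}
$$

The constant $C$ should also be implicit in the massless amplitudes of ref. [7], although to our knowledge it has not been extracted from them. The terms of eq. (1.1) with $n\ge3$, and the limit (1.3), lie beyond the loop order of those calculations.

## 2. Mathematical method

We start from the impact picture of Cheng and Wu and of Bjorken, Kogut and Soper [8]. For $s\to\infty$ at fixed $t=-q^2$, $m$ and $\lambda$, the photonic diagrams with an undecorated lower line sum to

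$$
i{\cal M}=2s\int d^2b\,e^{-iq\cdot b}\,\langle\psi|\prod_iU(b+z_i)^{e_i}-1|\psi\rangle,\qquad U(b)=e^{2i\nu K_0(\lambda|b|)} .\tag{2.1}
$$

Here $\psi$ is the light-front wave function of the physical electron. Its constituents have momentum fractions $x_i$ and transverse positions $z_i$, with $\sum x_iz_i=0$. The exponent $e_i$ is $1$, $-1$ or $0$ for an electron, a positron or a photon. The propagators of the decorated line are not linearized in the momenta of the decorating photons.

We write transverse vectors as complex numbers, with $z_{ij}=z_i-z_j$. For two electrons 1, 2 and a positron 3, we put $U_i=U(b_i)$ and define

$$
V(b_1,b_2,b_3)=\frac{U_1U_2}{U_3}-U_1-U_2+U_3=\frac{(U_1-U_3)(U_2-U_3)}{U_3}.\tag{2.2}
$$

At lowest order their wave function is $\psi_1-\psi_2$. In $\psi_1$ the virtual photon creates the pair (2,3), and $\psi_2$ follows by $1\leftrightarrow2$.

### THEOREM 1

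*For any $m$ and $\lambda$, and through second order in the decoration,*

$$
i{\cal M}=i{\cal M}_{\rm eik}F_1(t)+2s\int d^2b\,e^{-iq\cdot b}\Delta(b),\qquad\Delta(b)=\int d{\cal W}\;V(b+z_1,b+z_2,b+z_3).\tag{2.3}
$$

*Here ${\cal M}_{\rm eik}$ is eq. (2.1) for a bare electron, and $d{\cal W}$ is the three-particle measure multiplied by $-{\rm Re}\,\psi_1\bar\psi_2$. In particular, $\Delta$ is of order $\alpha^2$.*

To prove this, subtract $\sum_ie_i(U_i-1)$ from the operator in eq. (2.1). In the subtracted terms, the shifts $b\to b-z_i$ produce ${\cal M}_{\rm eik}$ times $\langle\psi|\sum e_ie^{iq\cdot z_i}|\psi\rangle$. This matrix element is $F_1(t)$ [9].

The remainder vanishes on every Fock state with a single fermion. Through order $\alpha^2$ the only other state is $e^-e^-e^+$, on which the remainder equals $V$. The weight of this state is $\frac12|\psi_1-\psi_2|^2$. The two squares correspond to closed fermion loops, so only the interference term is kept. ∎

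For $\lambda|b|\ll1$ we have $U\propto|b|^{2a}$, with $a=-i\nu$. The next theorem performs the integration over the size and orientation of the three-fermion state.

### THEOREM 2

*Let $U=|b|^{2a}$ and $z_0=z_1+z_2-z_3$. For generic $z_i$ put*

$$
R(\eta)=\frac{(1+\eta z_1)(1+\eta z_2)}{1+\eta z_3},\quad g(\eta)=\frac1{\eta-\eta_0}-\frac1{\eta-\eta_3},\quad\eta_0=-\frac{z_0}{z_1z_2},\quad\eta_3=-\frac1{z_3}.
$$

*Then, for $-\frac12<{\rm Re}\,a<0$,*

$$
H(a)\equiv\int\frac{d^2\eta}{\pi|\eta|^2}V(1+\eta z_i)=-\int\frac{d^2\eta}{\pi}\,{\rm Re}\frac{g}{\bar\eta}\,\bigl(|R|^{2a}-1\bigr).\tag{2.4}
$$

*The right-hand side is analytic for $|{\rm Re}\,a|<\frac12$. On the imaginary axis it is bounded by ${\rm const}\,(1+|L_\infty|)$, and*

$$
H(a)=-aL_1L_2+O(a^2),\qquad H(\pm i\infty)=-L_\infty,\tag{2.5}
$$

$$
L_1=\log\Bigl|\frac{z_1}{z_3}\Bigr|^2,\qquad L_2=\log\Bigl|\frac{z_2}{z_3}\Bigr|^2,\qquad L_\infty=\log\Bigl|\frac{z_0z_3}{z_1z_2}\Bigr|^2 .
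$$

For the proof, let $f(R)=|R|^{2a}-1$ and $R_i=1+\eta z_i$, so that $V=f(R)-f(R_1)-f(R_2)+f(R_3)$. Cut the integral off at $|\eta|=\Lambda$.

Since $f\to-1$ at infinity, we may instead cut off the four terms at $|R|=\Lambda$ and $|R_i|=\Lambda$. As $\Lambda\to\infty$ the change tends to $\log|z_1z_2/z_3|^2-\log|z_1|^2-\log|z_2|^2+\log|z_3|^2=0$. Each $f(R_i)$ then integrates to $n_\Lambda=\int_{|R|<\Lambda}d^2R\,f/(\pi|R-1|^2)$. Hence

$$
H=\lim_{\Lambda\to\infty}\Bigl[\int_{|R|<\Lambda}\frac{d^2\eta}{\pi|\eta|^2}f(R)-n_\Lambda\Bigr].
$$

Now $R-1=\eta\,r(\eta)$, where $r$ is a Möbius function with $r'/r=g$. The map $\eta\to R$ is two-to-one, and its sheets are interchanged by $\eta\to-r(\eta)/(z_1z_2)$. On the domain $|R|<\Lambda$ we therefore have

$$
\int d^2\eta\,|g|^2f=\int\frac{d^2\eta}{|\eta|^2}f,\qquad\int\frac{d^2\eta}{\pi}\Bigl|\frac1\eta+g\Bigr|^2f=2n_\Lambda .
$$

Expanding the square gives eq. (2.4).

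The kernel $g/\bar\eta$ has three integrable singularities and falls as $|\eta|^{-3}$, which gives the analyticity. Its modulus integrates to at most ${\rm const}\,(1+|\log|\eta_0/\eta_3||)$, which gives the bound. For $a\to\pm i\infty$ the term $|R|^{2a}$ drops out by the Riemann–Lebesgue lemma. An angular integration shows that the other term is $\log|\eta_3/\eta_0|^2=-L_\infty$.

Finally, $V=O(a^2)$ at fixed $\eta$, so a term of order $a$ can come only from large $\eta$. There $V\simeq|\eta|^{2a}[a^2L_1L_2+O(a^3)]$, and the radial integral supplies the factor $-1/a$. ∎

## 3. Preliminaries for the three-fermion state

### THE WAVE FUNCTION

We put $m=\lambda=0$ in $\psi_1$ and justify this below. The interference then requires both electrons to have the incoming helicity. Let $v_i=k_{i\perp}/x_i$ and

$$
\xi=\frac{x_2}{1-x_1},\quad v_c=\xi v_2+(1-\xi)v_3,\quad v=v_c-v_1,\quad v'=v_2-v_3 .
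$$

The squared invariant mass is $M_0^2=\mu|v|^2+\mu'|v'|^2$, with $\mu=x_1(1-x_1)$ and $\mu'=(1-x_1)\xi(1-\xi)$.

We use the light-front rules of ref. [9], with each spinor divided by $\sqrt{x_i}$. The components $(J^+,J^1+iJ^2,J^1-iJ^2)$ of the two currents are $2(1,0,\bar v_1)$ and $2(1,v_3,\bar v_2)$. The sum over transverse photons gives $2[v_c(\bar v_c-\bar v_2)+\bar v(v_c-v_3)]$, to be divided by $-(1-x_1)\mu|v|^2$. The instantaneous photon adds $4/(1-x_1)^2$. Thus

$$
\psi_1=-\frac{2e^2}{(1-x_1)^2M_0^2}\Bigl[2+(1-\xi)\frac{\bar v'}{\bar v}-\frac{\xi}{x_1}\frac{v'}{v}\Bigr].\tag{3.1}
$$

The momenta $\mu v$ and $\mu'v'$ are conjugate to $z_c-z_1$ and $z_{23}$, where $z_c=\xi z_2+(1-\xi)z_3$. Exponentiating $1/M_0^2$ makes the Fourier integrals Gaussian, with the results

$$
\frac1{M_0^2}\to\frac{x_1x_2x_3}{4\pi^2\sigma},\qquad\frac{v'}{vM_0^2}\to-\frac{\mu}{\mu'}\,\frac{\bar z_c-\bar z_1}{\bar z_{23}}\,\frac{x_1x_2x_3}{4\pi^2\sigma},\qquad\sigma=\sum x_i|z_i|^2 .
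$$

In position space we obtain

$$
\psi_1=\frac{e^2A_1}{2\pi^2\sigma},\qquad A_1=\frac{x_1}{1-x_1}\Bigl[x_3\frac{z_3}{z_{23}}+x_2\frac{\bar z_{12}}{\bar z_{23}}\Bigr],\tag{3.2}
$$

with the measure $dx_1dx_2\,d^2z_{13}d^2z_{23}/(16\pi^2)$.

For $(i,j,k)$ a permutation of $(1,2,3)$, define

$$
y_k=x_ix_j|z_{ij}|^2/\sigma=1-x_k-\tilde x_k,\qquad\tilde x_k=x_k|z_k|^2/\sigma .\tag{3.3}
$$

Inserting $z_3=-x_1z_{13}-x_2z_{23}$ and $z_{12}=z_{13}-z_{23}$, we get $-2\,{\rm Re}A_1\bar A_2=x_1x_2x_3P$, where

$$
P=\frac{1+x_3^2}{(1-x_1)(1-x_2)}\Bigl[\frac{1-x_1}{y_1}+\frac{1-x_2}{y_2}-\frac{x_3}{y_1y_2}\Bigr]+\Bigl\{\frac{2(y_3-\xi)}{y_1}+(1\leftrightarrow2)\Bigr\}.\tag{3.4}
$$

This coincides with the identical-quark term of the triple-collinear splitting function [10], with positions in place of angles. Such a correspondence is expected from conformal invariance [11].

Let $\langle\cdots\rangle$ denote $\int dx_1dx_2$ over the simplex, combined with the normalized uniform average over the three-sphere $\sigma=1$. Then

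$$
\int d{\cal W}\,(\cdots)=\frac{\alpha^2}{8\pi^2}\int\frac{d\sigma}{\sigma}\,\langle P\,(\cdots)\rangle .\tag{3.5}
$$

### THE LIMIT $|t|\gg m^2$

The square bracket in eq. (3.4) equals $2\sqrt{x_1x_2/(y_1y_2)}$ times the cosine of the angle between $z_{13}$ and $z_{23}$. The average of $(y_1y_2)^{-1/2}$ over the sphere is at most ${\rm const}\,(1+|\log x_3|)[(1-x_1)(1-x_2)]^{-1/2}$. The remaining terms are bounded by means of eq. (3.8) below. It follows that $\langle|P|\rangle$ is finite, and remains so when powers of logarithms are inserted.

A constant in $\Delta(b)$ does not contribute at $q\ne0$, so only the differences $\Delta(b)-\Delta(b')$ matter. Their integrand vanishes as a power of $\sigma$ both for $\sigma\to0$ and for $\sigma\to\infty$. The integral of its modulus over $d\sigma/\sigma$ grows at most logarithmically with the ratios $|z_i/z_j|$. These differences therefore converge absolutely in the massless theory.

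The masses modify $\psi_1$ only at large separations and near the end points in $x_i$. By this convergence those regions are power suppressed, and the masses may be dropped. Rescaling $\eta$ and continuing Theorem 2 to $a=-i\nu$, we find

$$
\Delta(b)-\Delta(b')=\frac{\alpha^2}{8\pi^2}\,[U(b)-U(b')]\,\langle PH(-i\nu)\rangle .
$$

This establishes eq. (1.1), with

$$
h(\nu)=-\Bigl\langle P\int\frac{d^2\eta}{\pi}\,{\rm Re}\frac{g}{\bar\eta}\,\bigl(|R|^{-2i\nu}-1\bigr)\Bigr\rangle .\tag{3.6}
$$

The bound in Theorem 2 shows that $h$ is bounded. By dominated convergence,

$$
C=\langle PL_1L_2\rangle,\qquad h(\pm\infty)=-\langle PL_\infty\rangle .\tag{3.7}
$$

### COORDINATES

We write $x=x_1$, $\rho=x_2/x_3$, $\beta=\sqrt{x\rho}$, $\gamma=\sqrt{x/\rho}$ and $\ell_i=\log[(1-x_i)/x_i]$. For the terms containing only $1/y_1$ we use a complex coordinate $w$, with $u=|w|^2$:

$$
z_1:z_2:z_3=-e^{\ell_1}:(1+w/\beta):(1-w/\gamma).
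$$

The normalized measure is $d^2w/[\pi(1+u)^2]$, and

$$
y_1=\frac{(1-x)u}{1+u},\qquad\frac{y_3-\xi}{y_1}=\frac{\xi}{1-x}\Bigl[\gamma^2-1+2\gamma\,{\rm Re}\frac1w\Bigr].\tag{3.8}
$$

For the term $1/(y_1y_2)$ we use $\tau=x_1z_{13}/(x_2z_{23})$, so that

$$
z_1:z_2:z_3=(1-\tau e^{\ell_1}):(\tau-e^{\ell_2}):(1+\tau).
$$

Let $Q$ be symmetric in $1\leftrightarrow2$ and vanish at $z_{23}=0$, as $L_1L_2$ and $L_\infty$ do. Then

$$
\langle PQ\rangle=\int d\omega\,(2k-I)+4\Bigl\langle\frac{y_3-\xi}{y_1}Q\Bigr\rangle,\tag{3.9}
$$

$$
k=\int\frac{d^2w\;Q}{\pi u(1+u)},\qquad I=\int\frac{d^2\tau\;Q}{\pi|\tau|^2},\qquad d\omega=\frac{(1+x_3^2)\,dx_1dx_2}{(1-x_1)(1-x_2)}.
$$

We use the abbreviations

$$
X=\log x,\quad Y=\log(1-x),\quad l(x)={\rm Li}_2(1-x),\quad E={\rm Li}_2(x)+XY,\quad D=x\frac{d}{dx}.
$$

For functions of $p=e^{-\ell_1-\ell_2}\in(0,1)$ alone, $d\omega$ reduces to $d\Omega_1(p)$. For functions of $x_1$ alone, it reduces to $d\Omega_2(x_1)$. Elementary integrations give

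$$
\Omega_1(x)=2E-\frac{3x^2X}{(1-x)^2}-\frac{3x}{1-x},\qquad\Omega_2(x)=2E+\Bigl(x+\frac{x^2}2\Bigr)X-\frac x2-x^2 .\tag{3.10}
$$

Both equal $2\zeta_2-\frac32$ at $x=1$.

The normalization can be checked at this point. The square bracket in eq. (3.4) averages to $-2\log(1-p)$, and the curly bracket contributes $-1$ to $\langle P\rangle$. Hence $\langle P\rangle=\frac{13}2-\pi^2+4\zeta_3$. With eq. (3.5), this reproduces the known integral $(\alpha/2\pi)^2(\frac{13}4-\frac{\pi^2}2+2\zeta_3)$ of the two-loop fermion-to-antifermion splitting function [12].

## 4. The doubly decorated boxes

In this section $Q=L_1L_2$.

### DECOMPOSITION OF $C$

The vectors $(\sqrt{x_i})$ and $(z_i\sqrt{x_i/\sigma})$ are orthonormal. Up to irrelevant phases and normalization, $\langle\cdots\rangle$ is the invariant measure on such pairs in $\mathbb C^3$. It is therefore unchanged when the two vectors are interchanged.

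The interchange sends $x_i\leftrightarrow\tilde x_i$ and $L_i\to-L_i$, and leaves $y_k$ fixed. By eq. (3.3) we may thus replace $y_3$ by $1-2x_3$ in eq. (3.9). Using $(1+x_3^2)/(1-x_2)=(1+x^2)/(1-x_2)+x_3-x$, we obtain

$$
C=2C_1+2C_2-C_3,\qquad C_3=\int d\omega\,I,\tag{4.1}
$$

$$
C_1=\int_0^1\!dx\int_0^1\!d\xi\,\frac{1+x^2}{1-x_2}\,k,\qquad C_2=\frac12\int_0^1\!dx\int_0^1\!d\xi\,\bigl[(1-3x)(2\xi-1)-(1-x)\bigr]k .
$$

### THE FUNCTION $k$

A partial integration gives $k=\int du\,\log(1+1/u)\,\partial_u\bar Q$, where $\bar Q$ is the angular average of $Q$. For real $c$ and $c'$, Fourier expansion of the logarithms yields

$$
u\partial_u\,\overline{\log|1-w/c|^2}=\theta(u-c^2),
$$

$$
u\partial_u\,\overline{\log|1-w/c|^2\log|1-w/c'|^2}=2\bigl[\theta(u-c^2)-\theta(c'^2-u)\bigr]\log\Bigl|1-\frac u{cc'}\Bigr| .
$$

A single logarithm thus contributes $-{\rm Li}_2(-1/c^2)$ to $k$. We have $L_1=2\ell_1-\log|1-w/\gamma|^2$ and $L_2=\log|1+w/\beta|^2-\log|1-w/\gamma|^2$, so that

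$$
k=2\ell_1\bigl[{\rm Li}_2(-\rho/x)-{\rm Li}_2(-1/(x\rho))\bigr]+M(\rho/x)-N,\tag{4.2}
$$

$$
M(v)=2\Bigl[\int_1^\infty-\int_0^1\Bigr]\frac{dy}y\log\Bigl(1+\frac vy\Bigr)\log|1-y|,
$$

$$
N=2\Bigl[\int_{1/\rho}^\infty-\int_0^\rho\Bigr]\frac{dy}y\log\Bigl(1+\frac1{xy}\Bigr)\log(1+y).
$$

The integrations over $\xi$ are performed in appendix A.

### THE TERM $C_1$

Let $\delta=l(x^2)-l(x)$. Appendix A gives

$$
(1-x)\int_0^1\frac{d\xi\;k}{1-x_2}=b_0(x)+2\ell_1b_1(x),
$$

where $b_0(1)=b_1(1)=0$, $Db_0(1)=-6\zeta_3$, $Db_1=3X^2+2\delta$ and

$$
D^2b_0=4\zeta_2+4l+2\delta+5X^2+\frac{4\delta+2X^2}{1-x}+\frac{8\delta+6X^2}{1+x}.\tag{4.3}
$$

For a function with $b(1)=0$, two partial integrations give

$$
\int_0^1dx\,\frac{1+x^2}{1-x}\,b=-\Pi(1)\,Db(1)+\int_0^1\frac{dx}x\,\Pi\,D^2b,\qquad\Pi=2{\rm Li}_2(x)-x-\frac{x^2}4 .\tag{4.4}
$$

For the term $b_1$ we integrate by parts once. The primitive of $\ell_1(1+x^2)/(1-x)$ that vanishes at $x=0$ is

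$$
\tilde\Pi=2E-Y^2+\Bigl(x+\frac{x^2}2\Bigr)(X-Y)+\frac32Y+\frac x2 .
$$

Thus $C_1$ is the sum of the following five terms (see appendix B):

$$
\begin{aligned}
6\zeta_3\Pi(1)&=12\zeta_2\zeta_3-\tfrac{15}2\zeta_3,\\
\int_0^1\frac{dx}x\,\Pi\,(4\zeta_2+4l+5X^2)&=-8\zeta_2\zeta_3+56\zeta_5-9\zeta_2-\tfrac{91}{16},\\
\int_0^1\frac{dx}x\,\Pi X^2\Bigl[\frac2{1-x}+\frac6{1+x}\Bigr]&=-30\zeta_2\zeta_3+\tfrac{177}2\zeta_5-\tfrac{47}4\zeta_3-2,\\
-6\int_0^1\frac{dx}x\,\tilde\Pi X^2&=-24\zeta_2\zeta_3-48\zeta_5+18\zeta_4+15\zeta_3+\tfrac{27}2\zeta_2-\tfrac{45}4,\\
\int_0^1\frac{dx}x\,\delta\Bigl\{\Pi\Bigl[2+\frac4{1-x}+\frac8{1+x}\Bigr]-4\tilde\Pi\Bigr\}&=62\zeta_2\zeta_3-\tfrac{221}2\zeta_5+\tfrac94\zeta_4+\tfrac{47}4\zeta_3-\tfrac{49}2\zeta_2+\tfrac{323}{16}.
\end{aligned}\tag{4.5}
$$

They add up to

$$
C_1=12\zeta_2\zeta_3-14\zeta_5+\tfrac{81}4\zeta_4+\tfrac{15}2\zeta_3-20\zeta_2+\tfrac54 .\tag{4.6}
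$$

### THE TERM $C_2$

For the moments $k_0=\int d\xi\,k$ and $k_1=\int d\xi\,(2\xi-1)k$, appendix A gives

$$
k_0(1)=6\zeta_3,\qquad Dk_0=-2\zeta_2-2l+\frac{xX^2}{1-x},\qquad k_1=\frac{4\ell_1X+4l+X^2}{1-x}.\tag{4.7}
$$

Hence $\int_0^1dx\,(1-x)k_0=2\zeta_3+3\zeta_2-\frac12$ and $\int_0^1dx\,(1-3x)k_1=-4\zeta_3-6$. We obtain

$$
C_2=-3\zeta_3-\tfrac32\zeta_2-\tfrac{11}4 .\tag{4.8}
$$

### THE TERM $C_3$

For real $p\le1$, the same Fourier expansion gives

$$
J(p)\equiv\int\frac{d^2\tau}{\pi|\tau|^2}\log|1-\tau|^2\,\log\Bigl|1-\frac1{p\tau}\Bigr|^2=4{\rm Li}_3(p)-4\log|p|\,{\rm Li}_2(p)-\frac43\log^3|p| .
$$

Here $pJ'(p)=4\log|p|\,\log[(1-p)/|p|]$, $J(1)=4\zeta_3$ and $J(-\infty)=0$. Rescaling $\tau$ in each of the four products in $L_1L_2$, we find

$$
I=J(e^{-\ell_1-\ell_2})-J(-e^{-\ell_1})-J(-e^{-\ell_2})+J(1).
$$

With eq. (3.10),

$$
\begin{aligned}
\int J(p)\,d\Omega_1&=4\zeta_3\Omega_1(1)+4\int_0^1\frac{dx}x\,\Omega_1X(X-Y)=32\zeta_2\zeta_3+12\zeta_5-66\zeta_4+6\zeta_3+24\zeta_2,\\
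\int J(-e^{-\ell_1})\,d\Omega_2&=4\int_0^1\frac{dx\;\Omega_2X(X-Y)}{x(1-x)}=24\zeta_2\zeta_3+8\zeta_5-33\zeta_4-2\zeta_3+8\zeta_2 .
\end{aligned}
$$

The term $J(1)$ contributes $8\zeta_2\zeta_3-6\zeta_3$. Therefore

$$
C_3=-8\zeta_2\zeta_3-4\zeta_5+4\zeta_3+8\zeta_2 .\tag{4.9}
$$

Inserting eqs. (4.6), (4.8) and (4.9) in eq. (4.1), we arrive at eq. (1.2).

## 5. The strong-field limit

We now take $Q=L_\infty$. In the $w$-plane, $z_0$ vanishes at $c_0=\sqrt{x_2x_3/x_1}$. Thus

$$
L_\infty=\log\Bigl|\frac{(1-w/c_0)(1-w/\gamma)}{1+w/\beta}\Bigr|^2=\log\Bigl|\frac{(1+\tau e^{\ell_1-\ell_2})(1+\tau)}{(1-\tau e^{\ell_1})(1-\tau e^{-\ell_2})}\Bigr|^2 .
$$

Only single logarithms occur, and their angular averages give

$$
k={\rm Li}_2\Bigl(-\frac{x_3}{x_1x_2}\Bigr)-{\rm Li}_2\Bigl(-\frac{x_2}{x_1x_3}\Bigr)-{\rm Li}_2\Bigl(-\frac{x_1}{x_2x_3}\Bigr),\qquad I=-4\ell_1\ell_2 .
$$

The last two dilogarithms have equal integrals over $d\omega$. With the functions $T$ and $\phi$ of appendix A,

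$$
\int d\omega\,k=\int_0^1dx\Bigl\{\frac{1+x^2}{1-x}\bigl[3T(x)-2T(x^2)\bigr]+\frac{1-3x}2\,\phi+\frac32X\Bigr\}.
$$

By eq. (4.4), the first term is

$$
\zeta_2\Pi(1)+\int_0^1\frac{dx}x\,\Pi X\Bigl[\frac3{1-x}-\frac{16}{1-x^2}\Bigr]=\tfrac{71}2\zeta_4-\tfrac{21}2\zeta_2-\tfrac34 .
$$

The other two terms give $-\frac12\zeta_2-\frac34$, so that

$$
\int d\omega\,k=\tfrac{71}2\zeta_4-11\zeta_2-\tfrac32 .\tag{5.1}
$$

Next we write $2\ell_1\ell_2=\log^2p-\ell_1^2-\ell_2^2$. From eq. (3.10), $\int\log^2p\;d\Omega_1=12\zeta_4-12\zeta_3+6\zeta_2$ and $\int\ell_1^2\,d\Omega_2=14\zeta_4-3\zeta_3-2\zeta_2$. Hence

$$
\int d\omega\,I=32\zeta_4+12\zeta_3-20\zeta_2 .\tag{5.2}
$$

For the last term of eq. (3.9) we use

$$
\int\frac{d^2w}{\pi(1+u)^2}\Bigl[\gamma^2-1+2\gamma\,{\rm Re}\frac1w\Bigr]\log\Bigl|1-\frac wc\Bigr|^2=(\gamma^2-1-2\gamma c)\log\Bigl(1+\frac1{c^2}\Bigr).
$$

For $c=c_0$, $\gamma$ and $-\beta$, the logarithm on the right equals $\ell_2+\ell_3$, $\ell_1+\ell_3$ and $\ell_1+\ell_2$, respectively. It follows that

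$$
4\Bigl\langle\frac{y_3-\xi}{y_1}L_\infty\Bigr\rangle=-8\int_0^1\!dx\int_0^1\!d\xi\,\bigl[x\ell_1+\xi(1-x_2)\ell_2+\xi(1+x_3)\ell_3\bigr]=10-12\zeta_2 .\tag{5.3}
$$

Equations (5.1)–(5.3) give $\langle PL_\infty\rangle=39\zeta_4-12\zeta_3-14\zeta_2+7$, which proves eq. (1.3). The limit $\nu\to\infty$ is taken after the kinematical one.

## 6. Summary

Equations (1.1) and (3.6) give the doubly decorated ladders for any number of exchanged photons. All logarithms of $m$ and $\lambda$ reside in the form factor and the Coulomb phase. Since the limit (1.3) is real and non-zero, the non-factorizing term changes the modulus of the amplitude as well as its phase.

For Bhabha scattering, let ${\cal M}^{(2\gamma)}=i\alpha\log(|t|/\lambda^2){\cal M}_{\rm Born}$ be the sum of the box and the crossed box. Let $F_1^{(j)}$ be the term of order $\alpha^j$ in $F_1$. The boxes with one and with two photons decorating the upper line then sum to

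$$
{\cal M}^{(3\gamma)}=F_1^{(1)}{\cal M}^{(2\gamma)},\qquad{\cal M}^{(4\gamma)}=F_1^{(2)}{\cal M}^{(2\gamma)}+\frac{i\alpha^3C}{8\pi^2}\,{\cal M}_{\rm Born}.\tag{6.1}
$$

Decorations of both lines can now be included. One-photon exchange gives $F_1^2$ exactly. Through four loops, any other diagram has at most one decorating photon on one of its lines. That line contains a single fermion, and the shift used in Theorem 1 replaces it by its form factor. The complete photonic amplitude through three loops is therefore

$$
{\cal M}={\cal M}_{\rm eik}\,F_1(t)^2\Bigl[1+\frac{i\alpha^3C}{4\pi^2}+O(\alpha^4)\Bigr].\tag{6.2}
$$

The only four-loop term not covered by our formulas has three decorating photons on one line and two exchanged photons. It is $(i\nu)^2$ times the Fourier transform of a real, rotationally symmetric function, and so is imaginary relative to ${\cal M}_{\rm Born}$. Consequently

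$$
|{\cal M}|^2=|{\cal M}_{\rm Born}|^2F_1(t)^4\Bigl[1+\frac{\alpha^4}{4\pi^2}\Bigl\langle P\int\frac{d^2\eta}\pi\,{\rm Re}\frac g{\bar\eta}\,\log^2|R|^2\Bigr\rangle+O(\alpha^5)\Bigr].\tag{6.3}
$$

We have not reduced this last convergent integral to zeta values. Diagrams with closed fermion loops, which bring in $\log s$ at three loops, must be added separately.

## Appendix A. The integrations over $\xi$

For a function with $f(0)=0$, define

$$
T_f(x)=\int_0^\infty f(v)\;d\log\frac{1+v}{1+xv},\qquad\text{so that}\quad T_f(1)=0,\quad DT_f=-\int_0^\infty\frac{df(v)}{1+xv}.
$$

We have $\xi=\rho/(1+\rho)$ and $(1-x)\,d\xi/(1-x_2)=d\log[(1+\rho)/(1+x\rho)]$. Therefore

$$
\int d\xi\,f(\rho/x)=-DT_f,\qquad\int d\xi\,(2\xi-1)f(\rho/x)=D^2T_f,
$$

$$
(1-x)\int d\xi\,\frac{f(\rho/x)}{1-x_2}=T_f(x^2)-T_f(x),\qquad(1-x)\int d\xi\,\frac{f(1/(x\rho))}{1-x_2}=T_f(x).
$$

For $f={\rm Li}_2(-v)$ we write $T_f=T$ and $DT=\phi$. Then $\phi(1)=\zeta_2$ and $D\phi=X/(1-x)$, so that $\phi=\zeta_2+\frac12X^2+l$. This determines $b_1=T(x^2)-2T(x)$.

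Differentiating the definitions of $M$ and $N$ gives

$$
vM'=-2{\rm Li}_2(-v)+2\log(1+v)\log(1+1/v),
$$

$$
\rho\,\partial_\rho N=2\log(1+\rho/x)\log(1+1/\rho)-2\log(1+1/(x\rho))\log(1+\rho).
$$

From the first equation,

$$
DT_M(1)=-6\zeta_3,\qquad D^2T_M=2\phi+\frac{2(l+x\phi-\zeta_2)}{1-x}=\frac{4l+X^2}{1-x}.
$$

The function $N$ vanishes at $\rho=0$ and $\infty$. It is even under $\rho\to1/\rho$, and so does not contribute to $k_1$. Its contribution to $k_0$ follows from

$$
\int d\xi\,N=2\int_0^\infty\frac{d\rho}\rho\,\frac{1-\rho}{1+\rho}\log\Bigl(1+\frac\rho x\Bigr)\log\Bigl(1+\frac1\rho\Bigr).
$$

This vanishes at $x=1$, and $D$ applied to it gives $-2[(1+x)\phi-2\zeta_2]/(1-x)$. Equation (4.7) follows.

Finally, $b_0=T_M(x^2)-T_M(x)+b_N$, where

$$
b_N=\int\log\frac{1+\rho}{1+x\rho}\;dN=2\bigl[2G(1,1/x)-G(x,1/x)-G(1/x,1/x)\bigr],
$$

$$
G(c,c')=\int_0^\infty\frac{d\rho}\rho\log(1+c\rho)\log(1+c'\rho)\log(1+1/\rho).
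$$

We have $c\,\partial_cG=S(c'/c,c)$, with $S(A,B)=\int_0^\infty d\rho\,\log(1+A\rho)\log(1+B/\rho)/(1+\rho)$. Partial fractions give

$$
dS=[\zeta_2-l(AB)]\,d\log A+[l(AB)-l(B)]\,d\log(1-A)+[l(A)-l(AB)]\,d\log(1-B).
$$

Thus $Db_N=2[2S(1,1/x)-2S(x,1/x)+S(x^2,1/x)-S(x^{-2},x)]$. Both $b_N$ and $Db_N$ vanish at $x=1$. With $l(1/x)=-l(x)-\frac12X^2$, we obtain

$$
D^2b_N=4\zeta_2+\frac{2(1+3x)\,l(x)-2(1+x)\,l(x^2)-3xX^2}{1-x}-2\,\frac{1+x^2}{1-x^2}\bigl[4l(x)+X^2\bigr].
$$

Adding $D^2[T_M(x^2)-T_M(x)]$ gives eq. (4.3).

## Appendix B. The integrations over $x$

All integrals in this appendix run from 0 to 1, and $W=\log(1+x)$. Expansion in powers of $x$ turns the integrals of sects. 4 and 5 into Euler sums of weight at most five, whose reductions are tabulated [13]. The non-elementary values of weight five that we need are

$$
\begin{aligned}
&\int\frac{dx}x{\rm Li}_2^2(x)=2\zeta_2\zeta_3-3\zeta_5,&&\int\frac{dx}xY^2{\rm Li}_2(x)=2\zeta_2\zeta_3-\zeta_5,\\
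&\int\frac{dx}xX^2Y^2=\frac23\int\frac{dx}xXY^3=8\zeta_5-4\zeta_2\zeta_3,&&\int dx\frac{X^2{\rm Li}_2(x)}{1-x}=6\zeta_2\zeta_3-11\zeta_5,\\
&\int dx\frac{X^2{\rm Li}_2(x)}{1+x}=\tfrac92\zeta_2\zeta_3-\tfrac{67}8\zeta_5,&&\int dx\frac{X{\rm Li}_3(x)}{1+x}=\tfrac{21}8\zeta_2\zeta_3-\tfrac{83}{16}\zeta_5,
\end{aligned}
$$

together with $\int dx\,X{\rm Li}_3(x)/(1-x)=2\zeta_2\zeta_3-\frac92\zeta_5$ and

$$
j_1=\int\frac{dx}xY^2\bigl[{\rm Li}_2(-x)+XW\bigr]=\tfrac38\zeta_2\zeta_3-\tfrac{41}{16}\zeta_5,
$$

$$
j_2=\int\frac{dx}xW^2\bigl[{\rm Li}_2(-x)+\tfrac13XW\bigr]=\tfrac78\zeta_2\zeta_3-\tfrac{59}{32}\zeta_5 .
$$

Only the last line of eq. (4.5) requires further rearrangement. Put $K=-Y-2W$ and $\kappa={\rm Li}_2(x)+2{\rm Li}_2(-x)$. Then $\delta=XK-\kappa$, $\delta'=XK'$ and $\delta(0)=\delta(1)=0$. The terms of weight two in $\Pi$ and $\tilde\Pi$ contribute

$$
\int dx\,\delta\Bigl[8{\rm Li}_2(x)K'+\frac{4Y^2}x\Bigr]+\int\frac{dx}x\,\delta\,\bigl[20{\rm Li}_2(x)-8XY\bigr].\tag{B.1}
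$$

In the first integral we use

$$
\int dx\,\delta\,{\rm Li}_2(x)K'=\int\frac{dx}x\bigl[\tfrac12K^2E-KY\kappa\bigr].
$$

We then collect the combinations $Y+W=\log(1-x^2)$ and ${\rm Li}_2(x)+{\rm Li}_2(-x)=\frac12{\rm Li}_2(x^2)$, and substitute $x^2\to x$ in those terms. The first integral becomes

$$
-4\int\frac{dx}x\bigl[Y^2{\rm Li}_2(x)+XY^3\bigr]-8j_1-16j_2=6\zeta_5-\zeta_2\zeta_3 .
$$

The second integral in eq. (B.1) equals

$$
-\int dx\,XK'\bigl[12{\rm Li}_3(x)+8X{\rm Li}_2(x)\bigr]=63\zeta_2\zeta_3-\tfrac{233}2\zeta_5 .
$$

The remaining terms in $\Pi$ and $\tilde\Pi$ give, after one partial integration,

$$
\int dx\,XK'\Bigl[6x+\frac{x^2}4+6W-6{\rm Li}_2(x)+(4x+x^2)(X-Y)\Bigr]=\tfrac94\zeta_4+\tfrac{47}4\zeta_3-\tfrac{49}2\zeta_2+\tfrac{323}{16}.
$$

Here the terms $\zeta_2\log2$ cancel between the two parts of $K'=1/(1-x)-2/(1+x)$. The three contributions add up to the value quoted in eq. (4.5).

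## References

[1] G. Fäldt and P. Osland, *Decorated-box-diagram contributions to Bhabha scattering. (I)*, preprint (April 1993); Nucl. Phys. B413 (1994) 16. Our remarks refer to the preprint.

[2] H. Cheng and T. T. Wu, Phys. Rev. 184 (1969) 1868; S. J. Chang, Phys. Rev. D1 (1970) 2977; Y. P. Yao, Phys. Rev. D3 (1971) 1364.

[3] E. A. Kuraev, L. N. Lipatov and T. V. Shishkina, *QED radiative corrections to impact factors*, hep-ph/0009137.

[4] A. B. Arbuzov, V. S. Fadin, E. A. Kuraev, L. N. Lipatov, N. P. Merenkov and L. Trentadue, Nucl. Phys. B485 (1997) 457.

[5] E. A. Kuraev, L. N. Lipatov and N. P. Merenkov, Phys. Lett. B47 (1973) 33; E. A. Kuraev, L. N. Lipatov and M. I. Strikman, Yad. Fiz. 18 (1973) 1044.

[6] M. Delto, C. Duhr, L. Tancredi and Y. J. Zhu, Phys. Rev. Lett. 132 (2024) 231904. For zero and small mass, see Z. Bern, L. Dixon and A. Ghinculov, Phys. Rev. D63 (2001) 053007; A. A. Penin, Nucl. Phys. B734 (2006) 185.

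[7] G. Crisanti, T. Dave, P. Mastrolia, J. Ronca, S. Smith and W. J. Torres Bobadilla, arXiv:2602.10807; F. Caola, A. Chakraborty, G. Gambuti, A. von Manteuffel and L. Tancredi, JHEP 10 (2021) 206.

[8] H. Cheng and T. T. Wu, *Expanding Protons: Scattering at High Energies* (MIT Press, 1987); J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D3 (1971) 1382.

[9] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. 24 (1970) 181; G. P. Lepage and S. J. Brodsky, Phys. Rev. D22 (1980) 2157.

[10] J. M. Campbell and E. W. N. Glover, Nucl. Phys. B527 (1998) 264; S. Catani and M. Grazzini, Nucl. Phys. B570 (2000) 287.

[11] Y. Hatta, JHEP 11 (2008) 057; S. Caron-Huot, JHEP 03 (2018) 036.

[12] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27.

[13] A. Devoto and D. W. Duke, Riv. Nuovo Cim. 7 (1984) 1; J. Blümlein, D. J. Broadhurst and J. A. M. Vermaseren, Comput. Phys. Commun. 181 (2010) 582.
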